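\documentclass[aps,twocolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Certifying imperfect Maxwell demons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much the energy exchanged with a demon must fluctuate if it is to explain an apparent inversion of a heat current.
When heat is delivered at rate $J$ to the hot reservoir, at temperature $T_1$, the variance of the exchanged energy grows at a rate of at least $2k_BT_1J$.
This holds for macroscopic circuits of ordinary thermal conductors, linear or not, and for passive harmonic networks, classical or quantum, fed by an arbitrary nonthermal distribution. The constant is optimal.
In a circuit, a smaller variance gives an optimal lower bound on the current that is truly inverted.
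Counterparts for noninteracting electrons hold at any transparency.
These criteria only involve local measurements. They identify demons with interaction energies of order $k_BT_1$, which no threshold on the correlation coefficient of the currents can do.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A Maxwell demon uses information about a system to drive a current against its thermodynamic force, ideally without supplying any energy \cite{leff}. Autonomous versions are well understood \cite{strasberg,horowitz} and have been built \cite{koski}. The same average currents can also be produced without feedback by `nonequilibrium demons' (N-demons), which inject and extract equal amounts of energy along different paths \cite{sanchez,ciliberto}. Freitas and Esposito showed that fluctuations separate the two situations \cite{freitas}: a \emph{strict} demon, which never exchanges energy with the system, makes the two reservoir currents perfectly anticorrelated at long times. Since real demons are not strict, they suggested tolerating deviations that are too small to account for the observed effect. They left open the problem of saying how small.

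The closest later result is due to Acciai \emph{et al.} \cite{acciai}. For noninteracting electrons, they bounded the entropy reduction in the system by a combination of the entropy and particle noises of the demon. That entropy noise depends on the distribution of the demon, which a local observer does not know. Also, their bound on the full noise is proportional to the smallest reflection probability of the interface, and is empty if a channel is fully open. For one three-terminal geometry they showed in addition that the energy and charge noises cannot vanish. Correlation coefficients have since been computed for specific quantum dot demons \cite{monsel}. Uncertainty relations, classical \cite{barato,gingrich} or quantum \cite{saryal,palmqvist,brandner,tesser,sobrino,acciai2026}, limit the ratio between the mean of a current and its noise. This says nothing about a current of zero mean, such as the one between system and demon.

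Our purpose is to solve the problem posed in \cite{freitas}. We find the exact minimum of the energy fluctuations of an N-demon, in terms of local quantities only, for broad classes of thermal circuits and linear devices. For circuits, we also show that any deficit with respect to that minimum measures a real inversion of the internal currents.

We then turn to electronic conductors, where we obtain bounds that involve neither the distribution of the demon nor a reflection probability. Finally, we show in a solvable model that demons which are far from strict can be certified in this way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General setting}
\label{sec:setting}

We set $k_B=\hbar=1$ and write $\beta=1/T$. A system is in a stationary state, in contact with two reservoirs at temperatures $T_1>T_2$ and with a demon that cannot be observed. Let $Q_\alpha$ be the heat that leaves reservoir $\alpha$ during a time $t$, and $J_\alpha=\lim_{t\to\infty}\mean{Q_\alpha}/t$. The hot reservoir receives heat at the rate
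\begin{equation}
J=-J_1,
\end{equation}
and the demon supplies the power $J_\text{int}=-J_1-J_2$. At the level of averages, the device acts as a demon if $J_\text{int}=0$ and $J>0$. In that case the local entropy production rate $\dot\Sigma^l=-\beta_1J_1-\beta_2J_2$ is negative.

We measure the failure of local energy conservation by
\begin{equation}
D=\lim_{t\to\infty}\frac{\Var(Q_1+Q_2)}{t}.
\label{eq:D}
\end{equation}
The energy stored in the system has bounded variance, so $D$ is also the noise of the energy exchanged with the demon. A strict demon has $D=0$. Our main result is the inequality
\begin{equation}
D\geq 2T_1J,
\label{eq:main}
\end{equation}
which we prove for the following devices:
\begin{itemize}
\item Macroscopic thermal circuits of any topology, made of linear or nonlinear conductors that carry heat from hot to cold (Section \ref{sec:circuits}).
\item Passive harmonic networks, classical or quantum, with or without time-reversal symmetry, in which the demon has arbitrary occupation numbers (Section \ref{sec:linear}).
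\end{itemize}
The first class contains the circuit of \cite{freitas}, once thermal noise is included. The second describes optical and noisy-resistor N-demons of the kind proposed in \cite{sanchez,ciliberto}. The proofs do not use $J_\text{int}=0$, so this condition need not be finely tuned. We begin with an example showing that Eq.~\eqref{eq:main} cannot be improved even when it is imposed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An elementary example}
\label{sec:example}

Consider a harmonic link $e$, made of many weakly transmitting channels, that carries quanta of energy $\epsilon$ between two reservoirs whose inverse temperatures differ by $\Delta\beta>0$. In the limit of weak transmission, forward and backward transfers are independent Poisson processes with rates in the ratio $e^{\epsilon\Delta\beta}$. The mean current $J_e$ and the variance rate $D_e$ of the transferred heat are then related by
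\begin{equation}
D_e=\epsilon J_e\coth(\epsilon\Delta\beta/2).
\label{eq:link}
\end{equation}
This tends to $2J_e/\Delta\beta$ for $\epsilon\to0$.

Let the demon own two reservoirs with $T_3>T_1$ and $T_4<T_2$. We place links along $3\to1$, $1\to2$ and $2\to4$, which is the circuit of \cite{freitas} without its contact resistances. Choosing $J_{31}=J_{24}=J+J_{12}$ gives $J_\text{int}=0$. The central link does not contribute to $Q_1+Q_2$, so $D=D_{31}+D_{24}$. If the two links of the demon carry small quanta,
\begin{equation}
D=2(J+J_{12})\left[\frac{1}{\beta_1-\beta_3}+\frac{1}{\beta_4-\beta_2}\right].
\label{eq:example}
\end{equation}
This approaches $2T_1J$ for $J_{12}\to0$, $T_3\to\infty$ and $T_4\to0$. The example belongs to both classes above. Therefore Eq.~\eqref{eq:main} is optimal in each of them, for all $T_1>T_2$ and $J>0$.

The example also shows why we use $D$ instead of the Pearson coefficient $R$ of $Q_1$ and $Q_2$ considered in \cite{freitas}. At long times,
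\begin{equation}
R=-\frac{D_{12}}{\sqrt{(D_{12}+D_{31})(D_{12}+D_{24})}}.
\label{eq:pearson}
\end{equation}
By Eq.~\eqref{eq:link}, $D_{12}$ diverges if we increase the energy of the quanta in the central link at fixed $J_{12}$. Thus, for any given temperatures and average currents, an N-demon can have $R$ arbitrarily close to $-1$. No threshold larger than $-1$ excludes these devices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A quantitative characterization}
\label{sec:circuits}

A thermal circuit is a finite graph. Its vertices are the reservoirs 1 and 2, any number of demon reservoirs, and internal nodes with finite heat capacities. All temperatures are positive. Each edge $e$ is a conductor, which transfers heat between its two ends. Its current is a smooth function of the temperatures plus a white noise $\xi_e$, with $\mean{\xi_e(t)\xi_e(t')}=D_e\delta(t-t')$. The current may depend on the temperatures of all vertices, so thermal diodes and transistors are allowed. By macroscopic we mean that fluctuations are described by the dynamics linearized around a linearly stable stationary state, as is usual in circuit theory \cite{blanter,pilgram}.

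We orient each conductor along its stationary current, so that $J_e\geq0$. If $e$ goes from $v$ to $v'$, we write $\Delta_ef=f_{v'}-f_v$ for any function $f$ of the vertices. Conductors with $J_e>0$ are of two kinds:
\begin{itemize}
\item \emph{Ordinary} conductors have $\Delta_e\beta>0$. We assume that the noise of each one is uncorrelated with all the other noises, and that
\begin{equation}
D_e\geq 2J_e/\Delta_e\beta.
\label{eq:tur}
\end{equation}
\item \emph{Inverted} conductors have $\Delta_e\beta\leq0$, for example because a strict demon operates them. Their noises can have any size and any mutual correlations.
\end{itemize}
Equation \eqref{eq:tur} is the thermodynamic uncertainty relation for a single conductor between two fixed temperatures. It holds for Markov jump processes with local detailed balance \cite{barato,gingrich} and for classical and quantum harmonic junctions \cite{saryal}.

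Let $J_\text{inv}$ be the sum of the currents in the inverted conductors. We claim that
\begin{equation}
J_\text{inv}\geq J-\frac{D}{2T_1}.
\label{eq:inv}
\end{equation}
For $J_\text{inv}=0$ this is Eq.~\eqref{eq:main}. For $D=0$ it reproduces the conclusion of \cite{freitas} that the inversion is real.

To prove it, we first eliminate the internal nodes. This step is standard, and is the discrete version of the method of characteristic potentials \cite{sukhorukov}. Let $B_{ve}$ be $+1$ if $e$ ends at $v$, $-1$ if it starts at $v$, and zero otherwise. Let $B$ be this matrix restricted to internal nodes, and $c_e=B_{1e}+B_{2e}$. The linearized equations are
\begin{equation}
\delta j=K\,\delta T+\xi,\qquad C\,\delta\dot T=B\,\delta j,
\end{equation}
where $K$ contains the derivatives of the currents with respect to the node temperatures and $C$ is the diagonal matrix of heat capacities. The current absorbed by reservoirs 1 and 2 together fluctuates by $c^T\delta j$. Stability implies that $BK$ is invertible, so we can define weights $h^T=-c^TK(BK)^{-1}$ on the nodes. They satisfy $(c^T+h^TB)K=0$, and therefore
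\begin{equation}
c^T\delta j+h^TC\,\delta\dot T=\sum_e(\Delta_eh)\,\xi_e.
\label{eq:elimination}
\end{equation}
On the right we have extended $h$ by $h_1=h_2=1$, and by $h=0$ on the demon reservoirs. The time integral of the second term on the left has bounded variance. Keeping only the ordinary conductors and using Eq.~\eqref{eq:tur}, we obtain
\begin{equation}
D\geq\sum_{e\ \text{ord}}(\Delta_eh)^2D_e\geq2\sum_{e\ \text{ord}}J_e\frac{(\Delta_eh)^2}{\Delta_e\beta}.
\label{eq:dirichlet}
\end{equation}

The weights and the node temperatures are unknown. To remove them, we bound the last sum by one that telescopes. Define
\begin{equation}
\psi_v=
\begin{cases}
\min(h_v^2T_v,\,T_1) & \text{if } T_v\geq T_1,\\
0 & \text{if } T_v<T_1.
\end{cases}
\end{equation}
Then $0\leq\psi\leq T_1$, with $\psi_1=T_1$ and $\psi=0$ on all other reservoirs. For every ordinary conductor $v\to v'$,
\begin{equation}
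\Delta_e\psi\leq\frac{(\Delta_eh)^2}{\Delta_e\beta}.
\label{eq:step}
\end{equation}
Indeed, if $T_{v'}<T_1$ the left side is not positive. Otherwise $T_v>T_{v'}\geq T_1$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\frac{h_{v'}^2}{\beta_{v'}}=\frac{(h_v+\Delta_eh)^2}{\beta_v+\Delta_e\beta}\leq\frac{h_v^2}{\beta_v}+\frac{(\Delta_eh)^2}{\Delta_e\beta}.
\label{eq:cs}
\end{equation}
This remains true when both values of $h^2/\beta$ are capped at $T_1$, which proves Eq.~\eqref{eq:step}.

Finally, $\sum_eJ_e\Delta_e\psi$ is the sum over the vertices of $\psi_v$ times the net heat current arriving at $v$. That current vanishes at the internal nodes, so only reservoir 1 contributes. Using Eqs.~\eqref{eq:dirichlet} and \eqref{eq:step} for ordinary conductors and $\Delta_e\psi\leq T_1$ for inverted ones,
\begin{equation}
T_1J=\sum_eJ_e\,\Delta_e\psi\leq\frac{D}{2}+T_1J_\text{inv},
\end{equation}
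which is Eq.~\eqref{eq:inv}.

We add two remarks. First, Eq.~\eqref{eq:inv} is optimal for every $D$ between $0$ and $2T_1J$. Equality is approached by placing a strict demon in parallel with the limiting circuit of Section \ref{sec:example}.

Second, more can be said if the temperatures of the demon are known. Suppose that there are no inverted conductors, that $J_\text{int}=0$, and that all reservoir temperatures lie between $T_4<T_2$ and $T_3>T_1$. Then
\begin{equation}
D\geq2J\left[\frac{1}{\beta_1-\beta_3}+\frac{1}{\beta_4-\beta_2}\right].
\label{eq:finite}
\end{equation}
To see this, note that from any node that carries current one reaches a reservoir by following the flow upstream or downstream. Such a node therefore has $\beta_3\leq\beta_v\leq\beta_4$. Take $\beta_-<\beta_3$ and $\beta_+>\beta_4$. Replace $\psi_v$ by $h_v^2/(\beta_v-\beta_-)$ if $T_v\geq T_1$, by $-h_v^2/(\beta_+-\beta_v)$ if $T_v\leq T_2$, and by zero in between. If both ends of a conductor are in the hot range, or both are in the cold range, Eq.~\eqref{eq:step} follows as in Eq.~\eqref{eq:cs}, with $v$ and $v'$ exchanged in the cold case. In all other cases $\Delta_e\psi\leq0$. Summing as before and letting $\beta_-\to\beta_3$, $\beta_+\to\beta_4$ gives Eq.~\eqref{eq:finite}. Comparison with Eq.~\eqref{eq:example} shows that no circuit of ordinary conductors is quieter than two direct links.

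%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear devices}
\label{sec:linear}

In a coherent device there are no local temperatures, and different paths interfere. We now show that Eq.~\eqref{eq:main} nevertheless holds with the same constant.

At each energy $E$, a passive linear device is described by a unitary scattering matrix $S$ acting on finitely many channels. We assume no symmetry of $S$. Let $P_\alpha$ project on the channels of reservoir $\alpha$, and let $P=P_1+P_2$. The incoming occupations are
\begin{equation}
\hat n=n_1P_1+n_2P_2+\hat n_d.
\end{equation}
Here $n_{1,2}(E)$ are thermal, and $\hat n_d(E)$ is an arbitrary positive semidefinite matrix on the channels of the demon. As usual for nonthermal reservoirs, the incoming state is Gaussian and phase insensitive, and so it is determined by $\hat n$. We set $\zeta=1$ for bosons and $\zeta=-1$ for fermions, and write $g(n)=n(1+\zeta n)$ and $\int_E=\int dE/2\pi$.

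Let $H=\sum_kh_kP_k$ assign real weights to the thermal terminals, and zero weight to the demon. Define $X=S^\dagger HS$ and $Y=S\hat nS^\dagger-\hat n$. According to scattering theory \cite{buttiker,blanter}, different energies contribute independently at long times. The spectral particle current absorbed by terminal $k$ is $j_k=\tr(P_kY)$, and the spectral variance of the weighted sum of these currents is
\begin{equation}
s_H=\tr\big[(X-H)\,\hat n\,(X-H)(1+\zeta\hat n)\big]\geq0.
\label{eq:buttiker}
\end{equation}
Since $H$ commutes with $\hat n$, we have
\begin{align*}
\tr[(X-H)^2\hat n]&=\tr(H^2Y)+2\tr[H\hat n(H-X)],\\
\tr\{[(X-H)\hat n]^2\}&=\tr[(HY)^2]+2\tr(H^2\hat nY)\\
&\quad+2\tr[H\hat n^2(H-X)].
\end{align*}
Here we used $\tr(X^2\hat n)=\tr[H^2(\hat n+Y)]$ and $\tr[(X\hat n)^2]=\tr\{[H(\hat n+Y)]^2\}$. Consequently,
\begin{equation}
\begin{split}
s_H={}&\zeta\tr[(HY)^2]+\tr[H^2g'(\hat n)Y]\\
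&+2\tr[Hg(\hat n)(H-X)].
\end{split}
\label{eq:identity}
\end{equation}
The exchange with the demon corresponds to $H=P$. In this case we write $s=s_P$, and
\begin{equation}
s=\zeta\tr[(PYP)^2]+\sum_\alpha\big[g'(n_\alpha)j_\alpha+2g(n_\alpha)\ell_\alpha\big],
\label{eq:s}
\end{equation}
where $\ell_\alpha=\tr[P_\alpha(1-S^\dagger PS)]\geq0$ is the total transmission from reservoir $\alpha$ to the demon.

For photons or phonons, $J=\int_EEj_1$ and $D=\int_EE^2s$, with $E>0$ and $n_1>n_2$. The key observation is that the cooling of reservoir 2 is limited by the transmission to the demon. Since $\hat n\geq n_2P$,
\begin{equation}
\begin{split}
-j_2&\leq n_2\tr[P_2(1-SPS^\dagger)]\\
&\leq n_2\tr[P(1-SPS^\dagger)]=n_2(\ell_1+\ell_2).
\end{split}
\end{equation}
Moreover, $n_2g'(n_2)\leq2g(n_2)\leq2g(n_1)$. The terms of Eq.~\eqref{eq:s} that contain $j_2$, $\ell_1$ and $\ell_2$ thus have a nonnegative sum. The first term is also nonnegative, and we are left with
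\begin{equation}
s\geq(1+2n_1)j_1=\coth(E/2T_1)\,j_1.
\end{equation}
Where $j_1>0$, the inequality $\coth z\geq1/z$ gives $E^2s\geq2T_1Ej_1$. Where $j_1\leq0$, the same follows from $s\geq0$. Integration over $E$ proves Eq.~\eqref{eq:main}.

In the classical limit, $n_k=T_k/E$ and $g(n)=n^2$, the network may also contain thermalizing nodes. These are additional terminals whose temperatures adjust so that they absorb no heat on average. As in Eq.~\eqref{eq:elimination}, $D=\int_EE^2s_H$, where $h_1=h_2=1$ and the weights of the nodes make the quantity
\begin{equation}
-\sum_kh_kJ_k=\int_EE\tr[\hat n(X-H)]
\label{eq:weighted}
\end{equation}
independent of the node temperatures. In other words, $G_k=\int_E\tr[P_k(H-X)]$ vanishes on the nodes. This says that the weight of a node is the average of the other weights over its transmission probabilities. Hence $0\leq H\leq1$, which implies $G_{1,2}\geq0$ and $\tr[(HY)^2]\geq0$. When Eq.~\eqref{eq:identity} is integrated, the nodes drop out of its last two terms, and
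\begin{equation}
D\geq2T_1J-2T_2J_2+2T_1^2G_1+2T_2^2G_2.
\label{eq:classical}
\end{equation}
The node temperatures are weighted averages of the inputs, so $J_2$ can only increase if $T_1$ is lowered to $T_2$ and $\hat n_d$ to zero. In that reference state $J_1\geq0$, and Eq.~\eqref{eq:weighted} gives $J_1+J_2=T_2(G_1+G_2)$. Therefore $J_2\leq T_2(G_1+G_2)$ in the actual state, and Eq.~\eqref{eq:classical} again implies Eq.~\eqref{eq:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Electronic conductors}
\label{sec:electrons}

For fermions the first term of Eq.~\eqref{eq:s} is negative, and open channels can carry current with very little noise. This is the origin of the reflection factors in \cite{acciai,palmqvist}. We avoid them with a concavity argument, from which we derive three criteria.

Now $n_\alpha=1/(1+e^{a_\alpha})$ with $a_\alpha=(E-\mu_\alpha)/T_\alpha$, and the eigenvalues $d_k$ of $\hat n_d$ lie in $[0,1]$. Let $u$ be a concave function on $[0,1]$, and let $u'_\alpha$ be the slope of any supporting line of $u$ at $n_\alpha$. Suppose that for some $w\geq0$,
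\begin{equation}
u(n_\alpha)\leq w\,g(n_\alpha),\qquad -u(d_k)\leq w\,g(d_k),
\label{eq:conditions}
\end{equation}
for all $\alpha$ and $k$. We claim that then
\begin{equation}
-\sum_\alpha u'_\alpha j_\alpha\leq w\,s.
\label{eq:concave}
\end{equation}

To see this, let $F=P\hat nP$ and $M=PS\hat nS^\dagger P$ be the incoming and outgoing occupations, regarded as matrices on the channels of the system. We use two standard consequences of Jensen's inequality \cite{carlen}. Applying it to $\hat n$, in the states $S^\dagger|i\rangle$ with $|i\rangle$ an eigenvector of $M$, gives $\tr u(M)\geq\tr[S^\dagger PS\,u(\hat n)]$. That is,
\begin{equation}
\tr u(M)-\tr u(F)\geq\sum_ku(d_k)\tau_k-\sum_\alpha u(n_\alpha)\ell_\alpha,
\label{eq:jensen}
\end{equation}
where $\tau_k\geq0$ is the transmission into the system from the $k$-th eigenchannel of $\hat n_d$. Applying it to $M$ in the channel basis gives
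\begin{equation}
\tr u(M)\leq\sum_iu(M_{ii})\leq\tr u(F)+\sum_\alpha u'_\alpha j_\alpha.
\label{eq:klein}
\end{equation}
Equation \eqref{eq:s} can be written as $s=\tr g(M)-\tr g(F)+2\sum_\alpha g(n_\alpha)\ell_\alpha$. Since $g$ is concave, Eq.~\eqref{eq:jensen} with $u=g$ yields the familiar fact that the noise exceeds its thermal part \cite{buttiker},
\begin{equation}
s\geq\sum_\alpha g(n_\alpha)\ell_\alpha+\sum_kg(d_k)\tau_k.
\label{eq:thermal}
\end{equation}
By Eqs.~\eqref{eq:jensen} and \eqref{eq:klein}, the left side of Eq.~\eqref{eq:concave} is at most $\sum_\alpha u(n_\alpha)\ell_\alpha-\sum_ku(d_k)\tau_k$. By Eqs.~\eqref{eq:conditions} and \eqref{eq:thermal}, this is at most $ws$, as claimed.

\emph{Heat currents.} Let $\mu_1=\mu_2=0$. Assume that the demon has no population inversion, meaning that $d_k\leq1/2$ for $E>0$ and $d_k\geq1/2$ for $E<0$. Then
\begin{equation}
D\geq T_1J.
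\label{eq:fermiheat}
\end{equation}
For $E>0$, take $u(m)=-\max(m-n_1,0)$, with $u'_1=-1$ and $u'_2=0$, and $w=2(1-2n_1)\leq E/T_1$. We have $u(n_\alpha)=0$. The concave function $wg(d)-d+n_1$ is nonnegative at $d=0$ and $d=1/2$, and hence in between. Thus Eq.~\eqref{eq:conditions} holds, and $T_1Ej_1\leq E^2s$. Exchanging particles and holes gives the same for $E<0$, and integration gives Eq.~\eqref{eq:fermiheat}.

No larger constant is valid for all temperatures. Take a circulator $1\to2\to\text{demon}\to1$, acting in a narrow band at $T_2\ll E\ll T_1$, with $d=1/2$. It has $j_1\simeq E/4T_1$ and $s\simeq1/4$, so $D/J\to T_1$. The power that it supplies, close to $E/2$ per unit bandwidth, can be withdrawn from reservoir 2 into empty channels at energy $T_2$. This adds a noise of order $ET_2$, negligible compared with $E^2s$. Repeating the construction for holes cancels the charge current.

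The assumption on the demon is also needed. An open channel joining reservoir 1 to a full demon channel has $j_1=1-n_1$ and $s=g(n_1)$. It gives $D/J=En_1$, which vanishes as $E\to0$.

\emph{Electric currents.} From here on $\hat n_d$ is arbitrary. Let $N$ and $\mathcal{E}$ be the total number of particles and the total energy received by the reservoirs of the system. The variance rates of $N$ and of $\mathcal{E}-\mu N$ are
\begin{equation}
D_N=\int_Es,\qquad D_\mu=\int_E(E-\mu)^2s.
\end{equation}
Consider $T_1=T_2=T$ and $\mu_{1,2}=\bar\mu\pm V/2$, with $V>0$. If the demon supplies no charge on average, the particle current against the bias is $I=\int_Ej_1=-\int_Ej_2$, and the power supplied by the demon is $J_\text{int}=\int_E(E-\bar\mu)(j_1+j_2)$. We claim that
\begin{equation}
I\leq\frac{1+e^{-V/2T}}{2}\,D_N+\frac{\sqrt{D_ND_{\bar\mu}}+J_\text{int}}{4T+V}.
\label{eq:charge}
\end{equation}

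Write $x=(E-\bar\mu)/T$ and $b=V/T$, so that $a_{1,2}=x\mp b/2$. The function $\varphi(z)=(2+z)(1+e^{-z})$ has $\varphi(0)=4$ and $\varphi'(z)=1-(1+z)e^{-z}$. It is therefore increasing everywhere, with slope at most one for $z\geq0$. Let
\begin{equation}
p=\frac12-\frac{x}{4+b},\qquad w=\frac{\varphi(|x|+b/2)}{4+b}.
\end{equation}
We first show that
\begin{equation}
p\,j_1-(1-p)\,j_2\leq w\,s.
\label{eq:pointwise}
\end{equation}
Exchanging particles with holes and 1 with 2 maps this inequality at $x$ to the one at $-x$, so we may take $x\geq0$. Then $-a_1\leq b/2\leq a_2$, and
\begin{equation}
\frac{1-p}{1-n_2}=w,\qquad\frac{p}{n_1}=\frac{\varphi(-a_1)}{4+b}\leq\min(1,w).
\end{equation}
Choose $u(m)=\min(m,q)-pm$ with $q=\max(p,n_2)$. Since $n_2\leq q\leq n_1$, we can use the slopes $u'_1=-p$ and $u'_2=1-p$. This concave function is nonnegative at $m=0$ and $m=1$, so the second condition in Eq.~\eqref{eq:conditions} holds. Also, $u(n_2)=wg(n_2)$. If $q=p$, then $u(n_1)=p(1-n_1)\leq wg(n_1)$. If $q=n_2$, then
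\begin{equation}
wg(n_1)-u(n_1)=(n_1-n_2)(1-wn_1),
\end{equation}
which is nonnegative because $w\leq1+a_1/(4+b)\leq1+e^{a_1}$. This proves Eq.~\eqref{eq:pointwise}. Its left side integrates to $I-J_\text{int}/(4T+V)$. On its right side we use $w\leq[\varphi(b/2)+|x|]/(4+b)$ and $\int_E|x|s\leq\sqrt{D_ND_{\bar\mu}}/T$, and Eq.~\eqref{eq:charge} follows.

The first coefficient in Eq.~\eqref{eq:charge} is optimal at every bias. Consider a pump in which reservoir 1 is joined by an open channel to a full demon channel in a narrow band around $x$, and reservoir 2 is joined to an empty one in the mirror band around $-x$. For each pumped particle, it contributes $2n_1(x)$ to $D_N$ and $2xT$ to $J_\text{int}$. At $x=0$ we have $J_\text{int}=0$, and Eq.~\eqref{eq:charge} becomes an equality as the bands shrink.

The term with $D_{\bar\mu}$ cannot be dropped. Combine a pump at $x_0>0$ with one at $-x_1<0$, the current of the second being $x_0/x_1$ times that of the first. Then $J_\text{int}=0$ and $D_N/I\leq2n_1(x_0)+2x_0/x_1$, which can be arbitrarily small. Thus the criterion of charge conservation, suggested in \cite{freitas} for thermoelectric demons, can only be made tolerant to errors if it is supplemented by other information, such as the energy noise.

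\emph{Coupled currents.} Finally, for any number of system reservoirs with arbitrary temperatures and chemical potentials, $\dot\Sigma^l=\int_E\sum_\alpha a_\alpha j_\alpha$ satisfies
\begin{equation}
-\dot\Sigma^l\leq2\Big(D_N\sum_\alpha D_{\mu_\alpha}/T_\alpha^2\Big)^{1/2}.
\label{eq:entropy}
\end{equation}
The derivation of Eq.~\eqref{eq:concave} did not depend on the number of reservoirs. Let $a_*=\max_\alpha|a_\alpha|$. Define $u$ by $u(0)=0$, with $u'(m)$ equal to $\ln[(1-m)/m]$ truncated to the interval $[-a_*,a_*]$. Then $u$ is concave and symmetric about $1/2$, $u'_\alpha=a_\alpha$, and $0\leq u(m)\leq a_*\min(m,1-m)\leq2a_*g(m)$. Hence $-\dot\Sigma^l\leq2\int_Ea_*s$. The Cauchy-Schwarz inequality and $a_*^2\leq\sum_\alpha a_\alpha^2$ give Eq.~\eqref{eq:entropy}. This has the same structure as the bounds in \cite{acciai,palmqvist}, but it refers only to the observed reservoirs and remains informative for open channels.

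%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An imperfect Maxwell demon model}
\label{sec:model}

We now check that Eq.~\eqref{eq:main} can be violated by a demon with substantial back-action. We take the pair of two-level systems of \cite{freitas}, with ideal switching of the rates, and add an interaction energy $U$, as in coupled quantum dots \cite{strasberg}. The state $(x,y)\in\{0,1\}^2$ of system and demon has energy $\epsilon_sx+\epsilon_dy+Uxy$. The allowed transitions form the cycle
\begin{equation}
00\overset{2}{\longleftrightarrow}10\overset{3}{\longleftrightarrow}11\overset{1}{\longleftrightarrow}01\overset{4}{\longleftrightarrow}00,
\end{equation}
where the labels indicate the reservoir involved. The rates are arbitrary, apart from local detailed balance. Each turn from left to right takes $\epsilon_s$ from reservoir 2 and gives $\epsilon_s+U$ to reservoir 1. For simplicity we set $T_3=T_1$. The affinity of the cycle is then independent of $U$,
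\begin{equation}
\mathcal{A}=(\beta_4-\beta_1)\epsilon_d-(\beta_2-\beta_1)\epsilon_s,
\end{equation}
and we choose $T_4$ low enough for it to be positive.

The statistics of the number of turns follow from the characteristic polynomial of the generator $W(z)$, with a counting field $z$ on one transition \cite{koza}. For a single cycle,
\begin{equation}
\begin{split}
\det[\lambda-W(z)]={}&\lambda^4+c_3\lambda^3+c_2\lambda^2+c_1\lambda\\
&-k_+(e^z-1)-k_-(e^{-z}-1).
\end{split}
\end{equation}
Here $k_\pm$ are the products of the forward and backward rates, so $k_+/k_-=e^{\mathcal{A}}$. The coefficients $c_i$ are sums of principal minors of $-W(0)$, and are positive. Differentiating twice along the root with $\lambda(0)=0$, we find that the mean rate of turns is $\nu=(k_+-k_-)/c_1$ and that their variance rate is
\begin{equation}
\lambda''(0)=\nu\coth\frac{\mathcal{A}}{2}-\frac{2c_2}{c_1}\nu^2\leq\nu\coth\frac{\mathcal{A}}{2}.
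\label{eq:cycle}
\end{equation}

To have $J_\text{int}=0$, we use two independent copies with interactions $U$ and $-U$, and scale their rates so that they have the same $\nu$. Then $J=2\epsilon_s\nu$. Up to a sign and a bounded term, $Q_1+Q_2$ is $U$ times the difference between the two numbers of turns. Therefore
\begin{equation}
\frac{D}{2T_1J}\leq\frac{U^2}{2T_1\epsilon_s}\coth\frac{\mathcal{A}}{2}.
\end{equation}
Equation \eqref{eq:main} is thus violated whenever $U^2<2T_1\epsilon_s\tanh(\mathcal{A}/2)$, whatever the kinetic details. In contrast, the strict criterion accepts only $U=0$.

For instance, $\epsilon_s=2T_1$, $U=T_1$ and $\mathcal{A}\geq\ln3$ give $D\leq T_1J$. If one transition in each copy is much slower than the others, the inequality in Eq.~\eqref{eq:cycle} is saturated and $R\to-\epsilon_s/\sqrt{\epsilon_s^2+U^2}\simeq-0.89$. This demon is certified even though its currents can be much less correlated than those of the N-demon in Eq.~\eqref{eq:pearson}.

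%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Detecting imperfect demons}
\label{sec:detecting}

The test requires the same data as the one in \cite{freitas}. Let $\sigma_{1,2}$ be the standard deviations of the time-averaged currents $Q_{1,2}/t$. Restoring $k_B$, an observer who finds $J>0$ evaluates
\begin{equation}
\mathcal{W}=\frac{D}{2k_BT_1J}=\lim_{t\to\infty}\frac{t\,(\sigma_1^2+\sigma_2^2+2R\sigma_1\sigma_2)}{2k_BT_1J}.
\end{equation}
If $\mathcal{W}>1$, the observed $J$ and $D$ are reproduced by the circuit of Section \ref{sec:example}, and no inversion can be inferred from them. If $\mathcal{W}<1$, both classes of Section \ref{sec:setting} are excluded. If the device is a thermal circuit, its inverted conductors then carry at least $(1-\mathcal{W})J$. If $\mathcal{W}<1/2$, the electronic devices covered by Eq.~\eqref{eq:fermiheat} are excluded as well.

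Since $J$ and $D$ are additive, these exclusions extend to independent devices acting in parallel. Independent detector noise can only increase the measured $\mathcal{W}$, so it cannot cause a false positive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We found the smallest energy fluctuations that can account for an apparent inversion of a heat current. The threshold $D=2k_BT_1J$ is the same for nonlinear thermal circuits and for harmonic networks, and is optimal for both. Below it, the deficit bounds the current that is really inverted in a circuit. For noninteracting electrons we obtained local criteria for heat, charge and coupled currents, valid at any transparency.

These results have limits. They concern long times, and circuits were treated in the regime of small fluctuations. Quantum multiterminal scatterers combined with thermalizing nodes are not covered. We do not claim that Eq.~\eqref{eq:entropy}, or the second coefficient in Eq.~\eqref{eq:charge}, is optimal. Most importantly, a violation rules out the stated classes of devices, but does not by itself prove that feedback is at work. Sources of work can heat a reservoir almost without noise, as the example with an inverted population shows. For the criteria on heat currents, such sources must be excluded on independent grounds.

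%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
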